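\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\textsf{\upshape E}}
\newcommand{\prob}{\textsf{\upshape Pr}}
\newcommand{\vep}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ent}{\mathsf{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\KL}{KL}

\title{The Sudoku number of random regular graphs of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Sudoku number} $s(G)$ is the least number of vertices that must be precoloured so that exactly one $\chi(G)$-colouring of $G$ remains. We determine it asymptotically for the random $d$-regular graph $\G_{n,d}$, as $d\to\infty$ through a set of density one. If $\kappa$ solves $\kappa(1-1/\kappa)^{d/2}=1$, then asymptotically almost surely $s(\G_{n,d})=(1+o_d(1))(\lceil\kappa\rceil-\kappa)n/\kappa$. The Sudoku number is thus a sawtooth function of the degree. The lower bound comes from a sharp extension theorem: every locally consistent precolouring below this size extends to an optimal colouring, even if it is chosen after seeing the graph.
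\end{abstract}

\section{Introduction}

\subsection{Background}

A set $S$ of vertices of a graph $G$ is a \emph{Sudoku set} if some colouring of $S$ extends in exactly one way to a proper colouring of $G$ with $\chi(G)$ colours. The \emph{Sudoku number} $s(G)$ is the minimum size of such a set. The name comes from~\cite{lau}. The same sets were studied much earlier as \emph{defining sets}~\cite{mnz}.

Dippel, Eide, Pra\l{}at and Willhalm~\cite{depw} initiated the study of this parameter for the random $d$-regular graph $\G_{n,d}$. They proved that $s(\G_{n,3})\le(1+o(1))n/3$ asymptotically almost surely (a.a.s.), conjectured that the right constant is $1/4$, and asked what happens for $d\ge4$. As they point out, their general upper bound says nothing when $d$ is large. The known lower bounds are no better there. The bound $s(G)\ge|V(G)|-|E(G)|/(\chi(G)-1)$ of~\cite{mnz} becomes negative, which leaves the constant $\chi(G)-1$. The difficulty is that for $d=3$ every puzzle can be solved by local deductions, whereas for large $d$ uniqueness may have global causes. Locally solvable puzzles on $\G_{n,d}$ were recently analysed with the non-rigorous cavity method in~\cite{physics}.

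We answer the question for almost all large degrees. Define $\kappa=\kappa(d)>1$, $k$ and $\theta$ by
\[
\kappa\Big(1-\frac1\kappa\Big)^{d/2}=1,\qquad k=\lceil\kappa\rceil,\qquad \theta=k-\kappa .
\]
Here $\kappa\sim d/(2\log d)$ is the real number of colours demanded by the first moment method, and $\theta$ is the fraction of a colour gained by rounding up.

\begin{theorem}\label{thm:main}
For every $\vep>0$ there is $d_0$ such that the following holds for all $d\ge d_0$ with $\theta\ge\vep$. A.a.s., $\chi(\G_{n,d})=k$ and
\[
(\theta-\vep)\frac nk\le s(\G_{n,d})\le(\theta+\vep)\frac nk .
\]
\end{theorem}

The degrees with a given value of $k$ form an interval of about $2\log k$ integers, along which $\theta$ falls from nearly $1$ to nearly $0$ in almost equal steps. Letting $\vep\to0$ slowly, we obtain
\[
s(\G_{n,d})=(2+o_d(1))\,\theta\,\frac{\log d}{d}\,n
\]
for a set of degrees of density one. The Sudoku number decreases linearly while the chromatic number stays fixed, and jumps back up when a new colour is needed.

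The lower bound follows from a theorem on precolouring extension.

\begin{theorem}\label{thm:extension}
For every $\vep>0$ there is $d_0$ such that the following holds a.a.s.\ for each $d\ge d_0$. Every proper $k$-colouring of a set $S$ of at most $(\theta-\vep)n/k$ vertices of $\G_{n,d}$, under which no vertex outside $S$ sees more than $k/2$ colours, extends to a proper $k$-colouring of $\G_{n,d}$.
\end{theorem}

Since Theorem~\ref{thm:extension} implies the lower bound in Theorem~\ref{thm:main}, its constant $\theta$ is best possible.

The value of $\chi(\G_{n,d})$ in Theorem~\ref{thm:main} is not new. It is due to Coja-Oghlan, Efthymiou and Hetterich~\cite{ceh}, following~\cite{am,kpw}. The closest result to Theorem~\ref{thm:extension} that we know is by Coja-Oghlan, Efthymiou and Jaafari~\cite{cej}, who treat precolourings of boundedly many typical neighbourhoods in the Erd\H os--R\'enyi graph. Work on the resilience of the chromatic number~\cite{as,km} does allow an adversary, but lets the number of colours change by a factor $1\pm\vep$. We cannot spare a single colour.

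\subsection{On models and contiguity}

Throughout, $n\to\infty$ through even integers, and $\G_{n,d}$ is a uniformly random $d$-regular graph on $[n]$. The configuration model $\G^*_{n,d}$ of~\cite{boll} is obtained from a uniform perfect matching of $dn$ half-edges. It is simple with probability bounded away from zero, and is then distributed as $\G_{n,d}$. So its a.a.s.\ properties pass to $\G_{n,d}$.

We write $\G_{n,a}\oplus\G_{n,b}$ for the union of independent random regular graphs, conditioned to be edge-disjoint. Given either graph, this condition has probability bounded away from zero. If $a+b\ge3$, the union is contiguous with $\G_{n,a+b}$, meaning that the two have the same a.a.s.\ properties~\cite{janson,wormald}.

The following facts are standard. We write $\KL$ for relative entropy and $\ent$ for entropy.

\begin{lemma}\label{lem:types}
Give each vertex a type, from a set whose size does not depend on $n$, and let $\rho$ be the empirical distribution of the types. Label each half-edge of $\G^*_{n,d}$ with the type at the other end of its edge. Let $\nu$ be the empirical distribution of the pair (own type, label).
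\begin{enumerate}[label=(\roman*)]
\item Each possible value of $\nu$ has probability $\exp(-\frac{dn}2\KL(\nu\|\rho\otimes\rho)+o(n))$. Given $\nu$, the labels are distributed as independent variables, with law $\nu_a=\nu(a,\cdot)/\rho_a$ at vertices of type $a$, conditioned on producing $\nu$. This condition has probability $e^{-o(n)}$.
\item If $\psi\ge0$ is a symmetric function of two types, then $\E\prod_{e}\psi(e)\le e^{o(n)}\big(\sum_{a,b}\rho_a\rho_b\psi(a,b)\big)^{dn/2}$, where the product is over the edges.
\item Any given $m$ pairs of vertices are all edges with probability at most $(3d/n)^m$.
\end{enumerate}
\end{lemma}

Parts (i) and (iii) follow from Stirling's formula, and (ii) follows by summing (i) over $\nu$. We mostly use (ii) in the following form: if the types \emph{forbid} a fraction $f$ of the ordered pairs of vertices, then with probability at most $e^{o(n)}(1-f)^{dn/2}$ no edge is forbidden.

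\subsection{Concentration inequalities}

\begin{proposition}\label{prop:conc}
Let $Y$ be a function of a uniformly random permutation $\pi$ of $m$ points. Suppose that for every $\pi$, with $t$ ranging over the transpositions,
\[
\max_t|Y(t\pi)-Y(\pi)|\le B\qquad\text{and}\qquad\frac1m\sum_t\big(Y(t\pi)-Y(\pi)\big)_+^2\le V .
\]
Then $\prob(|Y-\E Y|\ge y)\le2\exp(-\min\{y^2/V,y/B\}/C)$, where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
The modified logarithmic Sobolev inequality for random transpositions~\cite{gq,goel} states that every $f>0$ satisfies
\[
\E f\log f-\E f\log\E f\le\frac Cm\sum_t\E\big[(f(t\pi)-f(\pi))(\log f(t\pi)-\log f(\pi))\big].
\]
Take $f=e^{sY}$ with $|s|\le1/B$, and charge each pair $\{\pi,t\pi\}$ to the member at which $Y$ is smaller. The right side is then $O(s^2V\,\E f)$. Integrating in $s$ (Herbst's argument) gives $\log\E e^{s(Y-\E Y)}=O(s^2V)$, and Markov's inequality finishes the proof.
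\end{proof}

\subsection{A word on constants and rounding}

Parameters such as $\vep,\delta,\gamma$ are fixed first, then $k$ is taken large, and finally $n\to\infty$. We say so explicitly when a parameter is chosen after $k$. The letter $C$ denotes absolute constants and $C_k$ denotes constants depending only on $k$. Both may change from line to line. The symbol $o(1)$ refers to $k\to\infty$, while $o(n)$ refers to $n\to\infty$ with $k$ fixed. We ignore the rounding of set sizes and empirical distributions, which affects our estimates only by factors $e^{o(n)}$.

\section{Heuristic analysis and first moment estimates}

\subsection{Notation}

Put $\ell=\log k$ and $N=n/k$. The \emph{slack} $\vartheta_D$ of a degree $D$ is defined by
\[
k^n(1-1/k)^{Dn/2}=e^{\vartheta_D\ell N}.
\]
In Theorem~\ref{thm:main} we have $\vartheta_d=\theta+O(1/\ell)$. Raising the degree by one lowers the slack by $(1+o(1))/(2\ell)$. Every degree $D$ below satisfies $0\le\vartheta_D\le1.1$, so that $D=2k\ell+O(\ell)$. The letter $\lambda$ stands for any quantity of the form $\ell+O(\ell/k)$.

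A \emph{map} is a function $[n]\to[k]$. It is \emph{balanced} if each of its classes has at most $N+1$ vertices. A \emph{partial colouring} of a graph is a function $[n]\to\{0,\dots,k\}$ that is proper on the vertices with nonzero values; the value $0$ means uncoloured. We write $\dist(\sigma,\sigma')$ for the Hamming distance, minimised over all permutations of the colours $1,\dots,k$ in $\sigma'$. A vertex is \emph{deficient} if some colour other than its own is absent from its neighbourhood.

\subsection{Heuristic analysis}

The expected number of $k$-colourings of $\G_{n,d}$ is roughly $k^{\theta N}$. Each clue should divide this number by $k$, which suggests the answer $\theta N$. Both halves of this argument meet an obstacle.

For the upper bound, every deficient vertex must be a clue, and one expects a typical colouring to have about $N$ of them. We therefore need an atypical colouring with almost none. For the lower bound, we must handle exponentially many precolourings at once. Concentration inequalities are strong enough for this only if some edges are allowed to be monochromatic, and there is no spare colour with which to correct them.

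Sections~\ref{sec:overlap} and~\ref{sec:approx} find approximate colourings of both kinds, with at most $Nk^{-\gamma}$ errors. Section~\ref{sec:weights} reduces the errors to an arbitrarily small fraction of the vertices. Section~\ref{sec:repair} removes the rest. To do so, it hides a random perfect matching $M$ in the graph and runs an algorithm which, whenever it is stuck, exhibits many edges that block it. Seen from the enlarged graph, $M$ is indistinguishable from the other edges, so many blocking edges belong to $M$. Seen from the original graph, $M$ is fresh randomness, so few of its edges block. Hence the algorithm cannot be stuck often.

\subsection{First moment estimates}

A vertex is \emph{heavy} for a set $Y$ if it has at least $k/100$ neighbours in $Y$.

\begin{lemma}\label{lem:first}
A.a.s., $\G_{n,D}$ has the following properties.
\begin{enumerate}[label=(\alph*)]
\item If $|Y|\le n/\ell^2$, then at most $C|Y|/k$ vertices are heavy for $Y$.
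\item Every set of at most $5N$ vertices spans at most $C\ell N$ edges.
\item Every independent set has at most $(1+2/\ell)N$ vertices.
\item For every $u$, at most $\exp((\vartheta_D\ell+1)N+5\ell u)$ partial colourings leave $u$ vertices uncoloured.
\item A partial colouring with at most $2N$ uncoloured vertices agrees with some balanced map outside a set of $C\sqrt kN$ vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r=k/100$, $y=|Y|$ and $x=\lceil24y/r\rceil$. If $x$ given vertices are heavy, then at least $rx/2$ of the at most $xy$ pairs joining them to $Y$ are edges. By Lemma~\ref{lem:types}(iii), this has probability at most $(C\ell y/n)^{rx/2}\le(y/n)^{rx/6}\le(y/n)^{4y}$. There are at most $(en/y)^{2y}$ choices of the two sets, and the sum over $y$ tends to $0$. Part (b) follows from Lemma~\ref{lem:types}(iii) in the same way.

(c) The expected number of independent sets of size $yN$, where $y=1+2/\ell$, is at most $\exp(yN(\ell+1-y\lambda)+o(n))$, which tends to $0$.

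(d) We use the bound
\begin{equation}\label{eq:binom}
\sum_{i\le u}\binom ni\le k^{2u}(1+k^{-2})^n\le e^{2\ell u+N/k}.
\end{equation}
A function with $u$ zeros forbids at least a fraction $1/k-2u/(kn)$ of the pairs. It is therefore proper with probability at most $(1-1/k)^{Dn/2}e^{3\ell u+o(n)}$. Now apply Markov's inequality.

(e) If the class sizes are $p_jN$, the forbidden fraction is at least $(k-4+\sum_j(p_j-1)^2)/k^2$. So the same computation shows that a.a.s.\ $\sum_j(p_j-1)^2\le C$ for all such colourings. Hence $\sum_j|p_j-1|\le C\sqrt k$.
\end{proof}

Part (a) has two consequences for a set $Y$ with $|Y|\le n/(2\ell^2)$. First, $Y$ has a \emph{sparse ordering}, in which each vertex has fewer than $k/100$ earlier neighbours. Second, if we repeatedly add to $Y$ a vertex that is heavy for the current set, the process stops after at most $C|Y|/k$ steps.

\section{Overlaps}\label{sec:overlap}

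The estimates of this section are in the tradition of~\cite{an,cv,ceh}. We prove them directly because we need them in the presence of clues.

Fix $\delta\in(0,1/10)$ and put $\Delta=\ell^{-1/2}$. A \emph{profile} is a vector $x\in[0,1]^k$ with $|x|=\sum_ix_i\le1$. It describes a precolouring that uses colour $i$ on $x_iN$ vertices. Let $I=\{i:2x_i\le1-\delta\}$, which omits at most two colours. We will use colour $i$ on $r_iN$ further vertices, where
\[
r_i=1-2x_i+\varsigma\quad(i\in I),\qquad r_i=0\quad(i\notin I),
\]
and $\varsigma\in[0,4/k]$ is chosen so that $|r|=k-|x|$. When $x=0$, every $r_i$ equals $1$.

The \emph{overlap} of two maps is the matrix $a$ such that $a_{ij}N$ of the vertices that are not precoloured receive $i$ in the first map and $j$ in the second. For a nonnegative $I\times I$ matrix $a$, put $\bar a_{ij}=r_ir_j/|r|$ and
\[
\cK_{ij}=a_{ij}\log\frac{a_{ij}}{\bar a_{ij}}-a_{ij}+\bar a_{ij},\qquad
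\cE_{ij}=(a_{ij}-\bar a_{ij})^2+2x_ia_{ij}\mathbf 1_{i=j}.
\]
Let $\cK$ and $\cE$ be the sums over all cells. We have
\begin{equation}\label{eq:K}
\cK_{ij}\ge\frac{(a_{ij}-\bar a_{ij})^2}{2\max\{a_{ij},\bar a_{ij}\}}\qquad\text{and}\qquad ya_{ij}\le\cK_{ij}+(e^y-1)\bar a_{ij}\quad(y\in\mathbb R).
\end{equation}
A cell is \emph{tight} if $a_{ij}+2x_i\mathbf 1_{i=j}\ge1-\Delta$. The matrix is \emph{aligned} if it has more than $(1-\delta)k$ tight cells.

\begin{lemma}\label{lem:overlap}
If $a$ has row sums $r_i$ and column sums at most $r_j+\Delta$, and is not aligned, then
\[
\lambda\cE\le\Big(1-\frac\delta{2\ell}\Big)\cK+k^{-\delta/3}.
\]
\end{lemma}

\begin{proof}
Put $\Phi_{ij}=\lambda\cE_{ij}-(1-\frac\delta{2\ell})\cK_{ij}$. Call a cell \emph{small} if $a_{ij}\le\ell^{-2}$, and \emph{large} otherwise.

For a small cell, \eqref{eq:K} gives $\lambda(a_{ij}-\bar a_{ij})^2\le3\cK_{ij}/\ell$. So off the diagonal we have $\Phi_{ij}\le-(1-o(1))\cK_{ij}$. On the diagonal, apply \eqref{eq:K} with $y=2\lambda x_i/(1-\delta/2)\le(1-\delta/2)\ell$. This gives $2\lambda x_ia_{ii}\le(1-\delta/2)\cK_{ii}+C\ell x_ik^{-\delta/2}$. Hence the small diagonal cells contribute at most $k^{-\delta/3}$ to $\sum\Phi_{ij}$.

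A large cell has $\cK_{ij}\ge a_{ij}(\ell-3\log\ell)$. If it is not tight, then $\lambda\cE_{ij}\le\lambda a_{ij}(1-\Delta)$, and so $\Phi_{ij}\le0$.

Let there be $t\le(1-\delta)k$ tight cells, of total mass $m$. A tight cell has $a_{ij}\ge\max\{r_i,r_j\}-2\Delta\ge\delta/2$. The rest of its row and the rest of its column therefore have mass at most $3\Delta$ each, and tight cells lie in distinct rows and columns. For a tight cell, $\cK_{ij}\ge a_{ij}(\ell-1-o(1))$ and $\lambda\cE_{ij}\le\lambda a_{ij}(1+\varsigma)$. So the tight cells contribute at most $(1+\delta/2+o(1))m$.

This is compensated by the set $Z$ of small off-diagonal cells that share a row or a column with a tight cell. The union of these rows and columns has $\bar a$-mass $(2-m/|r|+o(1))m\ge(1+\delta-o(1))m$. Only $O(t\ell^2)$ of its cells are outside $Z$, and they have $\bar a$-mass $o(1)m$. The $a$-mass of $Z$ is at most $6\Delta t$. Thus \eqref{eq:K} with $y=-\ell^{1/4}$ gives $\sum_Z\cK_{ij}\ge(1+\delta-o(1))m$, and the lemma follows.
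\end{proof}

Aligned matrices are treated one row at a time.

\begin{lemma}\label{lem:row}
Let $\omega_1,\dots,\omega_k\in[1,k^{1/20}]$ have sum $\Omega\le2k$. For a probability vector $p$, let
\[
\Psi(p)=\ent(p)+\sum_jp_j\log\omega_j-\lambda(1-\|p\|_2^2).
\]
\begin{enumerate}[label=(\alph*)]
\item If $p_j=1-u\ge0.9$ for some $j$ with $\omega_j=1$, then $\Psi(p)\le C/k-u$.
\item If $\max_jp_j<0.9$, then $\Psi(p)\le\log(\Omega/k)+C\ell\max_j\omega_j/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $1-\|p\|_2^2\ge2u(1-u)$, and hence $\Psi(p)+u\le u(\log(2e^2k/u)-2\lambda+2\lambda u)$. This is negative if $u\ge1/\ell$. Otherwise it is at most $u\log(C/(ku))\le C/k$.

(b) Let $\bar p=\omega/\Omega$, so that $\bar p_j\le k^{-0.95}$. Then $p_j\log(p_j/\bar p_j)-p_j+\bar p_j\ge\lambda(p_j-\bar p_j)^2$. Indeed, this follows as in \eqref{eq:K} if $p_j\le\ell^{-2}$, and otherwise the left side is at least $0.94\,p_j\ell$. So $\KL(p\|\bar p)\ge\lambda(\|p\|_2^2-2\max_j\bar p_j)$. The first two terms of $\Psi$ sum to $\log\Omega-\KL(p\|\bar p)$, which gives the claim.
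\end{proof}

\begin{lemma}\label{lem:gap}
A.a.s.\ the following holds in $G=\G_{n,D}$. Let $\tau$ be a balanced map, let $\sigma$ be a map with classes of size at most $(1+\Delta)N$, and suppose that both are proper on $G-X$. Then either their overlap is aligned (with $x=0$), or $\dist(\tau,\sigma)\ge n-\ell^3(N+|X|)$.
\end{lemma}

\begin{proof}
At most $k^{2n}e^{-N\cK+o(n)}$ pairs have overlap $a$. The fraction of vertex pairs that are not forbidden by such a pair of maps is at most $(1-1/k)^2+\cE/k^2+6|X|/(kn)$. By \eqref{eq:binom}, the expected number of triples $(\tau,\sigma,X)$ with given $a$ and $|X|$ is at most $\exp(3\ell N+9\ell|X|-N(\cK-\lambda\cE))$. By Lemma~\ref{lem:overlap}, a.a.s.\ every such triple that is not aligned has $N\cK\le C\delta^{-1}\ell^2(N+|X|)$. Finally, \eqref{eq:K} with $y=1$ gives $\sum_ia_{i\pi(i)}\le\cK+2$ for every permutation $\pi$.
\end{proof}

Taking $\delta=1/100$ and using Lemma~\ref{lem:first}(e), we obtain the following.

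\begin{corollary}\label{cor:gap}
A.a.s., any two partial colourings of $\G_{n,D}$ with at most $2N$ uncoloured vertices each are at distance at most $n/20$ or at least $(1-k^{-1/3})n$.
\end{corollary}

\section{Approximate colourings}\label{sec:approx}

The goal of this section is the following proposition.

\begin{proposition}\label{prop:approx}
For every $\vep\in(0,1)$ there is $\gamma\in(0,1/10)$ such that, for large $k$ and $\vartheta_D\ge\vep$, the following holds a.a.s.\ in $\G_{n,D}$. Let $|S|\le(\min\{\vartheta_D,1\}-\vep)N$ and $\tau:S\to[k]$. Then there are $e^{\gamma\ell N}$ maps $\sigma$ extending $\tau$, at pairwise distance at least $n/2$, and sets $X_\sigma\subseteq[n]\setminus S$ of size at most $Nk^{-\gamma}$, such that every edge monochromatic under $\sigma$ lies inside $S$ or meets $X_\sigma$.

If $S=\emptyset$, we may also require that $\sigma$ is balanced and that $X_\sigma$ contains all its deficient vertices.
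\end{proposition}

\subsection{A fixed precolouring}

We work in $\G^*_{n,D}$. Let $\delta$ be small in terms of $\vep$, and put
\[
c=\delta/5,\qquad z=k^{c/2},\qquad N_0=Nk^{-c}/\ell^2 .
\]
Fix $\tau:S\to[k]$ whose profile $x$ does not depend on $n$ and satisfies $|x|\le\vartheta_D-\vep/2$. Let $\Sigma$ be the set of maps that extend $\tau$ and use each colour $i$ on $r_iN$ vertices outside $S$. Call $\sigma\in\Sigma$ \emph{valid} if all its monochromatic edges lie inside $S$. When $S=\emptyset$, we also require that no vertex is deficient and that
\[
\phi(\sigma):=\sum_v\sum_{j\ne\sigma(v)}z^{-d_j(v)}\le C\ell N/z,
\]
where $d_j(v)$ is the number of edges from $v$ to class $j$. Note that $\phi$ bounds the number of deficient vertices of any map.

Let $\cM(\tau)$ be the set of probability measures $\mu$ on $\Sigma$ such that the overlap of two independent samples satisfies
\[
\E\,J(a)\le e^{2N_0},\qquad\text{where }J(a)=\exp\big(\delta N\min\{\cK/(3\ell),\ell\}\big).
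\]
This set does not depend on the graph.

\begin{lemma}\label{lem:second}
With probability at least $e^{-2N_0}$, some $\mu\in\cM(\tau)$ is supported on valid maps.
\end{lemma}

\begin{proof}
Let $Z$ be the number of valid maps. A map in $\Sigma$ forbids a fraction $Q/k^2$ of the pairs, where $Q=\sum_ir_i(r_i+2x_i)=|r|(1+\varsigma)$ lies between $k-1$ and $k+3\delta$. Define $F$ by $e^{FN}=|\Sigma|(1-Q/k^2)^{Dn/2}$. Since $\log|\Sigma|\ge N((k-|x|)\ell-C)$, we have
\[
F\ge(\vartheta_D-|x|-4\delta)\ell\ge\vep\ell/3 .
\]
We first ignore the additional requirements for $S=\emptyset$.

\emph{First moment.} Let the type of a vertex be its colour together with whether it lies in $S$. Let $f_a\le2/k$ be the fraction of vertices forbidden as neighbours of type $a$. Under $\rho$, the variance of $f$ is $O(k^{-3})$. We seek a distribution with marginals $\rho$, of the form $\nu(a,b)=\rho_a\rho_b(1+y_a+y_b)$ on the allowed pairs. The conditions on the marginals read
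\[
y_a+\sum_b\rho_by_b-\sum_{b\text{ forbidden for }a}\rho_b(y_a+y_b)=f_a .
\]
In the supremum norm, the first two terms define an operator whose inverse has norm at most $3/2$, and the third has norm at most $4/k$. So there is a solution, with $y_a=f_a-\frac12\sum_b\rho_bf_b+O(k^{-2})$. The $\chi^2$-distance from $\nu$ to the measure $\rho\otimes\rho$ conditioned on the allowed pairs is then $O(k^{-3})$. Hence $\KL(\nu\|\rho\otimes\rho)\le-\log(1-Q/k^2)+O(k^{-3})$, and Lemma~\ref{lem:types}(i) gives $\E Z\ge\exp(N(F-O(\ell/k)))$.

\emph{Second moment.} A pair with overlap $a$ forbids a fraction $(2Q-Q_2)/k^2$, where
\[
Q_2=\|a\|_2^2+2\sum_ix_ia_{ii}\le1+\cE+O(1/k).
\]
There are $|\Sigma|^2e^{-N\cK+o(n)}$ such pairs. By Lemma~\ref{lem:types}(ii) and the concavity of the logarithm, the expected number of valid ones is at most
\begin{equation}\label{eq:far}
\exp\big(N(2F-\cK+\lambda\cE+O(\ell/k))\big).
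\end{equation}
Let $p_i$ be row $i$ of $a$ divided by $r_i$. Expanding the logarithm about $1-Q/k^2$ instead, we see that the same expectation is at most $e^{N(F+F')+o(n)}$, where
\begin{align*}
F'&=\sum_ir_i\ent(p_i)-\lambda(Q-Q_2)\\
&\le\sum_ir_i^2\big[\ent(p_i)-\lambda(1-\|p_i\|_2^2)\big]+\sum_i2x_ir_i\big[\ent(p_i)-\lambda(1-p_{ii})\big].
\end{align*}
The second bracket is at most $\log(1+ke^{-\lambda})\le1$. By Lemma~\ref{lem:row} with all $\omega_j=1$, the first is at most $C/k$ for a row with a tight cell and at most $C\ell/k$ for any row. So $F'\le C\delta\ell$ if $a$ is aligned.

Combining this with \eqref{eq:far} and Lemma~\ref{lem:overlap}, the expected number of valid pairs with overlap $a$ is at most
\begin{equation}\label{eq:ratio}
(\E Z)^2\exp(Nk^{-\delta/4})/J(a).
\end{equation}

\emph{The case $S=\emptyset$.} We check that \eqref{eq:ratio} survives the additional requirements. Let $b\le2/k$ be the probability that $D$ independent uniform samples from $k-1$ colours miss some colour. In the first moment, $\nu$ is uniform. Take the independent labels of Lemma~\ref{lem:types}(i), and condition on no vertex being deficient. Different vertices remain independent and each label remains uniform. So with probability $e^{-o(n)}$ every pattern of labels occurs with its expected frequency. In that case the labels produce $\nu$, and $\phi\le nk\cdot C\ell/(k^2z)$. Hence our bound on $\E Z$ loses only a factor $(1-b)^ne^{-o(n)}$. This is harmless for aligned $a$.

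For other $a$, let the type of a vertex be its pair $t=(i,i')$ of colours. Let $B$ and $B'$ be the events that its $D$ labels make it deficient in the first and in the second map. Let $\nu^0_t$ be $\rho$ conditioned on the types allowed next to $t$, and let $b_t$ be the probability of $B\cap B'$ for independent labels with law $\nu_t^0$. Now take independent labels with any law $\nu_t$ on the allowed types. Each of $B,B'$ has probability at least $b$, since equalising the probabilities of two colours only makes it likelier that all colours appear. The entropy inequality gives $2\prob(B\cap B')\le D\KL(\nu_t\|\nu^0_t)+e^2b_t$. Therefore
\[
\log\prob(\text{neither }B\text{ nor }B')\le-2b+\tfrac D2\KL(\nu_t\|\nu_t^0)+4b_t .
\]
On the other hand, Jensen's inequality gives
\[
\KL(\nu\|\rho\otimes\rho)\ge\sum_t\rho_t\KL(\nu_t\|\nu_t^0)-\log\big(1-(2Q-Q_2)/k^2\big).
\]
By Lemma~\ref{lem:types}(i), we may thus multiply \eqref{eq:far} by $\exp(-2bn+4N\sum_ta_tb_t)$. As $b^2n=O(N/k)$, it remains to show that
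\begin{equation}\label{eq:both}
\sum_ta_tb_t\le o(1)\cK/\ell+k^{-1/3}.
\end{equation}

The number $m$ of entries of $a$ above $1/10$ is at most $C\cK/\ell$. A union bound over the missing colours gives
\[
b_t\le2\sum_{j\ne i,\,j'\ne i'}k^{-4+2(a_{jj'}+a_{ji'}+a_{ij'})}\qquad\text{and}\qquad b_t\le2\sum_{j\ne i}k^{-2(1-a_{ji'})}.
\]
If row $i$ and column $i'$ have no entry above $1/10$, the first bound is at most $2k^{-1.4}+2mk^{-1.6}$. These cells have $a$-mass at most $k$. The other cells have mass at most $2m$. Among them, those whose column contains a different tight cell have mass at most $\Delta m$. For the rest, the second bound is at most $2k^{-0.8}+20k^{-2\Delta}=o(1)$. This proves \eqref{eq:both}.

\emph{Conclusion.} Let $Z_2\ge Z^2$ be the sum of $J(a)$ over all valid pairs. By \eqref{eq:ratio}, $\E Z_2\le e^{N_0}(\E Z)^2$. Bias the law of the graph by $Z/\E Z$. Then, with probability at least $1/2$, both $Z\ge\E Z/4$ and $Z_2\le4e^{N_0}Z\,\E Z$. On this event $Z\le4e^{N_0}\E Z$, so its unbiased probability is at least $e^{-N_0}/8$. On the same event $Z_2\le16e^{N_0}Z^2$, so the uniform measure on valid maps lies in $\cM(\tau)$.
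\end{proof}

\subsection{All precolourings at once}

Put $\eta=k^{-c/8}$. For $\mu\in\cM(\tau)$, let $T_\mu$ be the set of vertices outside $S$ at which some colour has probability above $\eta$. Let $q_\mu(u,v)=\mu(\sigma(u)=\sigma(v))$ if $u,v$ are distinct, outside $T_\mu$, and not both in $S$. Otherwise let $q_\mu(u,v)=0$. Thus $q_\mu\le\eta$.

\begin{lemma}\label{lem:spread}
If $\mu\in\cM(\tau)$, then $|T_\mu|\le CNk^{-c/4}$ and $\sum_{u,v}q_\mu(u,v)^2\le CN^2$. Two independent samples are at distance less than $n/2$ with probability at most $e^{-\delta\ell N/2}$.
\end{lemma}

\begin{proof}
By Markov's inequality, $\cK\ge k^{-c}$ has exponentially small probability, so $\E\cK\le2k^{-c}$. By \eqref{eq:K} with $y=k^{-c/2}$,
\[
\sum_{v\notin S}\sum_j\Big(\mu(\sigma(v)=j)-\frac{r_j}{|r|}\Big)^2=N\,\E\sum_j(a_{jj}-\bar a_{jj})\le CNk^{-c/2},
\]
which bounds $|T_\mu|$. Next, $\sum q_\mu^2\le N^2\,\E Q_2\le CN^2(1+\E\cK)$. Finally, distance less than $n/2$ forces $\cK\ge k/3$ by \eqref{eq:K}, and then $J(a)=e^{\delta\ell N}$.
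\end{proof}

We now boost Lemma~\ref{lem:second} by concentration, as Frieze did for the independence number~\cite{frieze}. This does not give a failure probability small enough for a union bound over $\tau$. So we then compare each precolouring with a fixed one, resampling only the edges near the two.

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
If $S\ne\emptyset$, enlarge it by at most $N/k$ arbitrarily coloured vertices so that every $x_i$ is a positive multiple of $k^{-2}$. The added vertices will be put in $X_\sigma$. Only boundedly many profiles remain. Define
\[
Y_\tau(G)=\min\Big\{N,\ \min_{\mu\in\cM(\tau)}\Big(\sum_{uv\in E(G)}q_\mu(u,v)+\mathbf 1_{S=\emptyset}\,\E_\mu\phi\Big)\Big\}.
\]
Write $\bar h$ for the partner of a half-edge $h$. Transposing $h$ and $h'$ replaces two edges by $h\bar h'$ and $h'\bar h$. We bound the resulting increase of $Y_\tau$ by keeping the minimising $\mu$.

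For each profile, fix one precolouring $\tau_0:S_0\to[k]$. Apply Proposition~\ref{prop:conc} to $Y_{\tau_0}$ and a permutation of all $Dn$ half-edges, with $B=C$. The new edges contribute at most $C(D/n)\sum q_\mu^2\le C\ell N$ to $V$. Removing an edge from $v$ to class $j$ raises the corresponding term of $\phi$ by at most $z^{1-d_j(v)}$. (Only $O(D^2n)$ transpositions remove two edges at one vertex, and they are negligible.) We have $sz^{2-2s}\le z\cdot z^{-s}$ for all integers $s\ge0$, and $Y_{\tau_0}$ can increase only when $\E_\mu\phi<N$. So $\phi$ contributes at most $CzN$, and we may take $V=CzN$.

By Lemma~\ref{lem:second}, $Y_{\tau_0}\le C\ell N/z$ with probability at least $e^{-2N_0}$. It follows that a.a.s.
\[
Y_{\tau_0}\le C\ell N/z+C\sqrt{zNN_0}\le CNk^{-c/4}.
\]

Now let $\tau:S\to[k]$ have the same nonzero profile as $\tau_0$, and let $U=S\cup S_0$. Call a multigraph \emph{$U$-sparse} if, for every set $T$ of at most $2N$ vertices, at most $C\ell N$ half-edges at $U$ have their partner in $T\cup U$. By Lemma~\ref{lem:first}(b), a.a.s.\ $\G_{n,D}$ is $U$-sparse for every such $U$.

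Fix a $U$-sparse multigraph and permute its half-edges at $U$ uniformly at random. This operation preserves both $U$-sparsity and the law of $\G^*_{n,D}$. All classes of a map in $\Sigma$ have size at most $2N$. So for each $h$ we have $\sum_{h'}q_\mu(h,\bar h')^2\le\eta\cdot C\ell N$, where $h'$ ranges over the half-edges at $U$. Proposition~\ref{prop:conc} therefore applies to both $Y_\tau$ and $Y_{\tau_0}$, with $V=C\eta\ell N$ and $B=2\eta$. These two variables have the same distribution, because a permutation of $U$ carries $\tau$ to $\tau_0$. Hence, for a large enough $C$,
\[
\prob\big(\G^*_{n,D}\text{ is $U$-sparse and }|Y_\tau-Y_{\tau_0}|>C\sqrt\eta\,\ell N\big)\le e^{-4\ell N}.
\]
There are at most $e^{3\ell N}$ precolourings. So a.a.s.\ $Y_\tau\le C\ell Nk^{-c/16}$ for all of them.

Take a minimising $\mu$, and let $\gamma=c/20$. For a sample $\sigma$, let $X_\sigma$ consist of $T_\mu$, an end outside $S$ of each remaining monochromatic edge not inside $S$, the vertices added at the start, and, if $S=\emptyset$, the deficient vertices. By Markov's inequality, $|X_\sigma|\le Nk^{-\gamma}$ with probability at least $1/2$. Draw $e^{\gamma\ell N}$ independent samples conditioned on this event. By Lemma~\ref{lem:spread}, with positive probability they are at pairwise distance at least $n/2$.
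\end{proof}

\section{Weighted partial colourings}\label{sec:weights}

This section and the next turn approximate colourings into exact ones. For random $k$-SAT, a deletion argument in~\cite{ksat} turns a vanishing fraction of violations into satisfiability at any lower density. Here we start from a positive fraction of violations and must treat exponentially many instances at once.

A \emph{coloured graph} is a graph on a subset of $[n]$ together with a proper $k$-colouring. If $\sigma$ is a partial colouring of $H$, then $H[\sigma]$ is the coloured graph induced by its coloured vertices. A \emph{penalty} is a function $g$ on coloured graphs such that $g(\Gamma)\ge n-|V(\Gamma)|$ and deleting a vertex changes $g$ by at most $2$. The penalty of $\sigma$ is $g(H[\sigma])$. Given lists $L(v)\subseteq[k]$, an \emph{$L$-colouring} takes its colours from the lists.

\begin{theorem}\label{thm:repair}
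Fix $\gamma\in(0,1/10)$, let $k$ be large, and let $g$ be a penalty chosen in advance. Let $G^+=G\oplus M$, where $G$ is a random $(D-1)$-regular graph and $M$ is a random perfect matching. Let $\mathcal L$ be a family, determined by $G^+$, of at most $e^{3\ell N}$ assignments of lists of size at least $k/3$. Then a.a.s.\ the following holds for every $L\in\mathcal L$.

If $G^+$ has $e^{\gamma\ell N}$ partial $L$-colourings of penalty at most $2Nk^{-\gamma}$, at pairwise distance at least $n/3$, then $G$ has an $L$-colouring that extends a partial colouring of $G^+$ of penalty at most $N/\ell$.
\end{theorem}

By contiguity, we may use the a.a.s.\ properties of $\G_{n,D}$ for $G^+$.

\subsection{The weights}

Put $\zeta=k^{-2}$. A spanning subgraph $H$ of $G^+$ is \emph{large} if it omits at most $2\zeta n$ edges. Uncolouring the ends of the omitted edges turns a partial colouring of $H$ into one of $G^+$. So Lemma~\ref{lem:first}(d) gives
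\begin{equation}\label{eq:total}
\sum_\sigma e^{-Kg(H[\sigma])/2}\le e^{3\ell N}\qquad(K\ge\ell^2).
\end{equation}
Likewise, by Corollary~\ref{cor:gap}, the partial $L$-colourings of $H$ of penalty at most $N$ split into \emph{clusters}. Distances are at most $n/15$ within a cluster and at least $(1-2k^{-1/3})n$ between clusters.

We want weights under which no single cluster matters. Let $K$ be a power of $\ell^{12}$ with $\ell^{12}\le K\le k^\gamma$. For a coloured graph $\Gamma$ whose colouring $\sigma$ is an $L$-colouring, define
\[
W(\Gamma)=\sum_{\sigma'}\exp\Big(-Kg(\Gamma[\sigma'])-K\big(\dist(\sigma,\sigma')-n/10\big)_+\Big),\qquad w(\Gamma)=\frac{e^{-4Kg(\Gamma)}}{W(\Gamma)},
\]
where $\sigma'$ ranges over the partial $L$-colourings of the underlying graph of $\Gamma$. The \emph{weight} of a partial $L$-colouring $\sigma$ of $H$ is $w(H[\sigma])$. It does not depend on the edges at uncoloured vertices, which will be essential. Put $\beta_0=\lceil\ell^{11}K\rceil$.

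\begin{lemma}\label{lem:weights}
Let $H$ be large.
\begin{enumerate}[label=(\alph*)]
\item We have $w\le1$, and deleting a vertex changes $\log w$ by at most $13K$.
\item Each cluster has weight at most $1$. So does the set of all partial $L$-colourings of penalty at least $N/\ell^2$.
\item If $L$ satisfies the hypothesis of Theorem~\ref{thm:repair}, then for some $K$ we have $\sum_\sigma w(G^+[\sigma])e^{-\beta_0u(\sigma)}\ge e^{10N}$, where $u(\sigma)$ is the number of uncoloured vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The term $\sigma'=\sigma$ shows that $w\le e^{-3Kg}$. Uncolouring a vertex in $\sigma$ and $\sigma'$ changes the exponent of a term by at most $4K$, and merges at most $k+1$ terms. So $\log W$ changes by at most $5K$.

(b) The second claim follows from $w\le e^{-3Kg}$ and \eqref{eq:total}. For a cluster $\cC$, put $W_K(\cC)=\sum_{\sigma'\in\cC}e^{-Kg(H[\sigma'])}$. Given $\sigma\in\cC$, restrict each $\sigma'\in\cC$ to the vertices coloured by $\sigma$. This is at most $(k+1)^{u(\sigma)}$-to-one, raises the penalty by at most $2u(\sigma)$, and keeps the distance to $\sigma$ below $n/10$. So $W(H[\sigma])\ge e^{-3Ku(\sigma)}W_K(\cC)$, and $\sigma$ has weight at most $e^{-Kg(H[\sigma])}/W_K(\cC)$. Now sum over $\sigma\in\cC$.

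(c) The given colourings lie in distinct clusters of $G^+$. For each of these clusters, $\log W_K(\cC)$ decreases in $K$ and stays between $-2N$ and $3\ell N$. The number of permitted values of $K$ tends to infinity with $k$. So there are consecutive values $K$ and $K'=\ell^{12}K$ such that $W_{K'}(\cC)\ge e^{-\gamma\ell N/2}W_K(\cC)$ for at least a fraction $1/\ell$ of the clusters. Let $\sigma$ lie in such a cluster. By \eqref{eq:total}, the terms of $W(G^+[\sigma])$ with $\sigma'\notin\cC$ sum to at most $e^{3\ell N-KN/2}$, so $W(G^+[\sigma])\le2W_K(\cC)$. Since $4K+\beta_0\le K'$, the cluster contributes at least $W_{K'}(\cC)/(2W_K(\cC))$ to the sum in (c).
\end{proof}

A \emph{system} consists of a graph $H$ on $[n]$, a set $V'\subseteq[n]$, a choice of $L$ and $K$, and factors $f_v(j)\in\{0,\frac12,1\}$ for $v\in V'$ and $j\in[k]$. We require that $L'(v)=\{j:f_v(j)>0\}$ is a subset of $L(v)$ of size at least $k/4$. Define
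\[
Z_\beta=\sum_\sigma w(H[\sigma])\,e^{-\beta u(\sigma)}\prod_{v:\sigma_v\ne0}f_v(\sigma_v).
\]
Here $\sigma$ ranges over the partial $L'$-colourings of $H[V']$, extended by $0$ outside $V'$, and $u(\sigma)$ now counts the uncoloured vertices of $V'$. The corresponding probability measure is the \emph{Gibbs measure} at $\beta$.

Put $\Lambda=14K$. Giving an uncoloured vertex a colour that is in its list and absent from its neighbours multiplies a term by a factor between $e^{\beta-\Lambda}$ and $e^{\beta+\Lambda}$. In particular,
\begin{equation}\label{eq:delete}
\text{removing a vertex from $V'$ changes $\log Z_\beta$ by at most $\beta+2\Lambda$.}
\end{equation}

\subsection{Decoupling}

The next lemma uses the pinning lemma of Montanari~\cite{mont} and Raghavendra and Tan~\cite{rt}. It is modelled on the Bethe state decompositions of Coja-Oghlan and Perkins~\cite{cp1,cp2}. The difference is that it holds for all systems simultaneously.

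Let $\nu$ be a Gibbs measure conditioned on the values at some \emph{pinned} vertices. For adjacent $x,v\in V'$, put
\[
m_{x\to v}=\nu(\sigma_x=\cdot\mid\sigma_v=0).
\]
Call $v$ \emph{$\alpha$-good} if neither $v$ nor any of its neighbours is pinned, and the joint law of its neighbours under $\nu(\cdot\mid\sigma_v=0)$ is within total variation distance $\alpha$ of $\bigotimes_xm_{x\to v}$.

\begin{lemma}\label{lem:decouple}
Given $k$, $\beta$ and $\alpha>0$, there is $T$ such that a.a.s.\ the following holds for every system with $H\subseteq G^+$. We can remove at most $\alpha n$ vertices from $V'$, and choose a random set of at most $T$ vertices, so that pinning this set to values drawn from the new Gibbs measure leaves on average at most $\alpha n$ vertices that are not $\alpha$-good.
\end{lemma}

\begin{proof}
Let $\alpha'$ be small in terms of $k,\beta,\alpha$. Let $U$ consist of $t$ independent uniform vertices, where $t$ is uniform in $\{0,\dots,T-1\}$. Given a measure on $\{0,\dots,k\}^n$, call a set $B$ \emph{coupled} if the expected total variation distance between the law of $\sigma_B$ given $(U,\sigma_U)$ and the product of its marginals exceeds $\alpha'$.

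Let $h_t$ be the entropy of the value at a uniform vertex, given the values at $t$ independent uniform vertices. Consider $r\le D$ further uniform vertices. The relative entropy between their conditional law and the product of its marginals has mean $\sum_{i<r}(h_t-h_{t+i})$. The average of this over $t$ is at most $D^2\log(k+1)/T$. By the inequalities of Pinsker and Markov, at most $\alpha''n^r/r!$ sets of size $r$ are coupled, where $\alpha''\to0$ as $T\to\infty$, uniformly in the measure.

Fix an ordering $v_1,\dots,v_n$ of the vertices and all the data of a system except $H$. Let $B_i$ be the set of earlier neighbours of $v_i$ in $H$. Call position $i$ coupled if $B_i$ is coupled for the Gibbs measure on $V'\cap\{v_1,\dots,v_{i-1}\}$. This measure depends only on $B_1,\dots,B_{i-1}$. With $p=3D/n$, the sum of $p^{|B|}$ over sets of size at most $D$ is at most $e^{3D}$, and over the coupled ones it is at most $\alpha''e^{3D}$. There are at most $C_k^n$ choices for the data other than $H$. By Lemma~\ref{lem:types}(iii), the expected number of systems with $H\subseteq\G_{n,D}$ and at least $\alpha'^2n$ coupled positions is at most $C_k^n(\alpha'')^{\alpha'^2n}$. This is below $e^{-n}$ for large $T$.

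So a.a.s., in all but a fraction $\alpha'^2$ of the orderings, no system has $\alpha'^2n$ coupled positions. Fix a system and take a uniformly random ordering. Then some position $i\ge(1-\alpha')n$ is coupled with probability at most $2\alpha'$. Hence we can restrict the system to some set of $i$ vertices so that, for all but $2\alpha'n$ vertices $v$, the neighbourhood of $v$ is not coupled for the Gibbs measure without $v$.

That measure is $\mu(\cdot\mid\sigma_v=0)$, where $\mu$ is the Gibbs measure of the restricted system. If $v\notin U$, the law of $\sigma_U$ under $\mu$ has density at most $(k+1)e^{\beta+\Lambda}$ with respect to its law under $\mu(\cdot\mid\sigma_v=0)$. So each of these vertices fails to be $\alpha$-good with probability at most $(k+1)e^{\beta+\Lambda}\alpha'/\alpha+(D+1)T/n$. This proves the lemma.
\end{proof}

\subsection{Few vertices are frozen}

A vertex can be strongly biased only if many of its neighbours are, and Lemma~\ref{lem:first}(a) makes this rare. Put $t_h=3\Lambda\ell^{2h}$.

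\begin{lemma}\label{lem:levels}
Given $k$, $\beta$ and $\alpha>0$, a.a.s.\ the following holds for every system with $H$ large and $Z_\beta\ge e^{2N}$. After removing at most $\alpha n$ vertices from $V'$, the Gibbs measure $\mu$ satisfies the following for all $h\ge1$.
\begin{enumerate}[label=(\alph*)]
\item $\E_\mu u(\sigma)\le(k^{-h/2}+2e^{\Lambda+t_h-\beta}+\alpha)n$.
\item For all $Y\subseteq V'$ and all colours $j_v\in L'(v)$,
\[
\sum_{v\in Y}\mu(\sigma_v=j_v)\ge e^{-3\Lambda-2Dt_h}\big(|Y|-(D+1)(k^{-h/2}+\alpha)n\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:decouple} with a parameter that is very small in terms of $k,\beta,\alpha$, and use the word \emph{good} accordingly. By \eqref{eq:delete}, we still have $Z_\beta\ge e^N$. The measure $\mu$ is the average of the pinned measures $\nu$. We may ignore pinned values of probability below $1/n$, since their total probability is at most $(k+1)^T/n$.

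Fix $\nu$. By Lemma~\ref{lem:weights}(b), two independent samples from $\nu$ lie in different clusters with probability tending to $1$. So they agree on at most $3k^{-1/3}n$ vertices on average. Hence the set $Y_0$ of vertices at which some colour has $\nu$-probability at least $1/4$ satisfies $|Y_0|\le48k^{-1/3}n$.

Let $v$ be good, and put $\pi_j(v)=\prod_x(1-m_{x\to v}(j))$, the product being over its neighbours. Under $\nu(\cdot\mid\sigma_v=0)$, all these neighbours are uncoloured with probability at least $((k+1)e^{\beta+\Lambda})^{-D}$. Any event about the neighbours that contains this outcome therefore has probability within a factor $1.1$ of its probability under the product law. It follows that, for $j\in L'(v)$ and any neighbour $x$,
\begin{equation}\label{eq:bp}
\nu(\sigma_v=j),\ m_{v\to x}(j)\ \ge\ \frac{e^{\beta-\Lambda}\pi_j(v)/2}{1+ke^{\beta+\Lambda}}\ \ge\ e^{-3\Lambda}\pi_j(v),\qquad\nu(\sigma_v=0)\le\frac{2e^{\Lambda-\beta}}{\pi_j(v)} .
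\end{equation}
For $h\ge1$, call $v$ \emph{$h$-open} if it is good and $\pi_j(v)\ge e^{-t_h}$ for at least two colours $j\in L'(v)$. Let $Y_h$ be the set of vertices of $V'$ that are not $h$-open.

Let $v$ be good and let $x\notin Y_h$ be a neighbour of $v$. If $h\ge1$, then \eqref{eq:bp} at $x$ shows that every colour $j$ satisfies
\begin{equation}\label{eq:message}
1-m_{x\to v}(j)\ge e^{-2t_h}.
\end{equation}
If $h=0$, then \eqref{eq:message} holds for each $j$ with $\nu(\sigma_v=j)\le1/2$. Indeed, otherwise every possible value $i\ne j$ of $\sigma_v$ would satisfy
\[
\nu(\sigma_x\ne j\mid\sigma_v=i)\le2e^{2\Lambda}(1-m_{x\to v}(j))<1/2,
\]
which would put $x$ in $Y_0$.

Now suppose that $v$ is good and not heavy for $Y_h$. Discard from $L'(v)$ any colour $j$ with $\nu(\sigma_v=j)>1/2$, or with $m_{x\to v}(j)>1/2$ for some neighbour $x\in Y_h$. At least $k/5$ colours remain. By \eqref{eq:message}, each neighbour contributes at most $2t_h+2$ to the sum of $-\log\pi_j(v)$ over these colours. So two of them have $-\log\pi_j(v)\le10D(2t_h+2)/k\le t_{h+1}$, and $v$ is $(h+1)$-open.

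Let $b$ be the number of vertices that are not good. If $b\le n/(4\ell^2)$, then Lemma~\ref{lem:first}(a) gives $|Y_{h+1}|\le b+C|Y_h|/k$ for all $h$, by induction. In every case, therefore, $|Y_h|\le k^{-h/2}n+4\ell^2b$. Now (a) follows from the last inequality of \eqref{eq:bp}. For (b), a vertex that is neither in $Y_h$ nor adjacent to $Y_h$ has $\pi_j(v)\ge e^{-2Dt_h}$ for all $j$, by \eqref{eq:message}. Apply \eqref{eq:bp} and average over $\nu$.
\end{proof}

Given a family of partial $L'$-colourings, call $v\in V'$ \emph{$\eta$-stuck} if, for some $j\in L'(v)$, the members with $\sigma_v=j$ carry less than a fraction $\eta$ of the weight of the family.

\begin{lemma}\label{lem:start}
Given $k$ and $\delta_1\in(0,1/k)$, there is $\eta\in(0,1/k)$ such that for every $\eta'>0$ the following holds a.a.s. Take any system with $H$ large, all factors in $\{0,1\}$, and $Z_{\beta_0}\ge e^{4N}$. Then there is $X\subseteq V'$ with $|X|\le\eta'n$ such that:
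\begin{enumerate}[label=(\alph*)]
\item the $L'$-colourings of $H[V'\setminus X]$ have total weight $Z^*\ge e^{3N}$;
\item if a family of partial $L'$-colourings of $H[V']$ has weight at least $Z^*e^{-\eta n}$, and each member leaves at most $\eta n$ vertices of $V'$ uncoloured, then at most $\delta_1n$ vertices are $\eta$-stuck.
\end{enumerate}
\end{lemma}

\begin{proof}
There are boundedly many values of $K$, so we may fix one. We will use Lemma~\ref{lem:levels} for finitely many integers $\beta\ge\beta_0$, each time with $\alpha$ so small that, by \eqref{eq:delete}, the removed vertices are negligible.

Suppose that $Z_\beta\ge e^{2N}$, and let $h$ be maximal with $t_h\le\beta/4$. Then $h\ge5$ and $\beta\le Ck^{1/10}\ell^{2h+2}$. So both $k^{-h/2}$ and $2e^{\Lambda+t_h-\beta}$ are at most $k^{-2}\beta^{-2}$. By Jensen's inequality, $\log Z_\beta-\log Z_{\beta+1}$ is at most the expected number of uncoloured vertices. Lemma~\ref{lem:levels}(a) thus gives
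\[
\log Z_\beta-\log Z_{\beta+1}\le3k^{-2}\beta^{-2}n .
\]
By induction, $Z_\beta\ge e^{3.5N}$ and $Z_{\beta'}\ge Z_\beta e^{-n/\beta}$ for all fixed $\beta'\ge\beta\ge\beta_0$.

Now choose $h$ with $(D+1)k^{-h/2}\le\delta_1/4$, and put $c_0=\frac14\delta_1e^{-3\Lambda-2Dt_h}$. Fix $\beta\ge\max\{\beta_0,4/c_0\}$ and let $\eta=c_0/(4\beta+8)$. We may assume that $\eta'$ is small in terms of $c_0$. If $\beta'$ is large enough, the terms of $Z_{\beta'}$ with more than $\eta'n$ uncoloured vertices sum to less than $1$. By pigeonholing over the uncoloured set, we find $X$ with $Z^*\ge Z_\beta e^{-c_0n/2}$. This gives (a).

Suppose that a family as in (b) has a set $Y$ of $\delta_1n$ stuck vertices, with rare colours $j_v$. Replace each $f_v(j_v)$, $v\in Y$, by $1/2$, and let $Z'_\beta\ge e^{2N}$ be the new partition function. Jensen's inequality applied to the family gives
\[
Z'_\beta\ge Z^*e^{-(\beta+2)\eta n}\ge Z_\beta e^{-3c_0n/4}.
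\]
On the other hand, $Z_\beta/Z'_\beta$ is the mean of $2^{|\{v\in Y:\sigma_v=j_v\}|}$ under the new Gibbs measure. By Jensen's inequality and Lemma~\ref{lem:levels}(b), this is at least $e^{c_0n}$, a contradiction.
\end{proof}

\section{The algorithm \textbf{Repair}}\label{sec:repair}

We now prove Theorem~\ref{thm:repair}. After $k$, choose $\delta_1$ sufficiently small and take $\eta$ from Lemma~\ref{lem:start}. Then choose $\eta_1$, and finally $\eta'$, each sufficiently small in terms of everything before it. Call $G^+$ \emph{typical} if it satisfies the conclusions of Lemma~\ref{lem:first}, Corollary~\ref{cor:gap} and Lemma~\ref{lem:start}. Let $M_0$ be a uniformly random set of $\zeta n$ edges of $M$.

\subsection{Description}

The input is a typical $G^+$, the set $M_0$, and lists $L$ satisfying the hypothesis of Theorem~\ref{thm:repair}. The algorithm does not see $M$, but it may ask whether a given edge belongs to $M$. All its choices are made by fixed deterministic rules. It takes $K$ from Lemma~\ref{lem:weights}(c). We write $\mu_0$ for the Gibbs measure at $\beta_0$ of the whole graph $G^+$ with lists $L$.

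The algorithm maintains the following objects:
\begin{itemize}
\item a graph $H$ with $G\subseteq H$, initially $G^+-M_0$, to which all neighbourhoods refer;
\item a set $P=P_0\cup P_1$ with a proper $L$-colouring $\xi$, where the colours on $P_0$ are permanent and those on $P_1$ are temporary;
\item the set $R$ of vertices that belonged to $P_1$ in earlier rounds;
\item a set $X$ of uncoloured vertices, disjoint from $P$.
\end{itemize}
Initially $P=R=\emptyset$. The \emph{current family} consists of the $L$-colourings of $H-(P\cup X)$ that are compatible with $\xi$. We regard them as partial colourings that leave $P\cup X$ uncoloured, and weight them accordingly.

\medskip\noindent\textbf{Fixing a set $U\subseteq X$.} Move $U$ into $P_1$. While some vertex outside $P$ is heavy for $P_1$, move it into $P_1$ as well. Add to $X$ all neighbours of the new vertices of $P_1$ that lie outside $P\cup R$. Extend $\xi$ so as to maximise the weight of the current family.

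\medskip\noindent\textbf{A round.}
\begin{enumerate}[label=(R\arabic*)]
\item While some vertex outside $P_0$ is heavy for $R\cup P_0$, add it to $P_0$. Colour the new vertices properly from their lists, in a sparse ordering. Give each the available colour that has the fewest expected occurrences on its neighbours under $\mu_0$.
\item Let $V'=[n]\setminus P_0$, and let $L'(v)$ be $L(v)$ without the colours of the neighbours of $v$ in $P_0$. Take $X$ from Lemma~\ref{lem:start} for this system, and fix $X$.
\item Test the least vertex of $X$, and repeat until $\eta_1n$ tests have failed.
\item Add $P_1$ to $R$, erase its colours, and empty $P_1$.
\end{enumerate}

\noindent\textbf{Testing $u$.} Let $J$ consist of the first $k/20$ colours of $L(u)$. Start with the current family, and go through the neighbours $x\notin P\cup R\cup X$ of $u$ in order. Let $j$ be the first colour of $L'(x)\setminus J$. If the members with $\sigma_x=j$ carry at least a fraction $\eta$ of the remaining weight, keep only those members. Otherwise call the edge $ux$ \emph{blocking}. These restrictions are forgotten when the test ends. There are two outcomes.
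\begin{enumerate}[label=(T\arabic*)]
\item If fewer than $k/100$ edges are blocking, the test \emph{succeeds}. Remove $u$ from $X$.
\item Otherwise it \emph{fails}. Ask whether each blocking edge belongs to $M$. If one does, delete it from $H$. Then fix $\{u\}$.
\end{enumerate}

The algorithm performs rounds, and halts as soon as one of the following occurs in (R3):
\begin{enumerate}[label=(H\arabic*)]
\item $X$ is empty;
\item $\zeta n$ edges have been deleted in (T2), over all rounds;
\item $\ell^3N$ tests have failed, over all rounds.
\end{enumerate}

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:correct}
The algorithm is well defined and halts. Every family that arises during a test has at most $\delta_1n$ vertices that are $\eta$-stuck. If the algorithm halts by \textup{(H1)}, then the conclusion of Theorem~\ref{thm:repair} holds for $L$.
\end{lemma}

\begin{proof}
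The graph $H$ is always large. By Lemma~\ref{lem:first}(a), in each round $|P_1|\le2(\eta'+\eta_1)n\le4\eta_1n$. There are at most $\ell^3N/(\eta_1n)+1$ rounds. Hence $|R|\le5\ell^3N$ and $|P_0|\le C\ell^3N/k$. After (R2), vertices enter $X$ only as neighbours of new vertices of $P_1$. So a round has at most $4D\eta_1n$ tests, and the algorithm halts.

In (R1), each new vertex has fewer than $k/50$ neighbours already coloured by $\xi$, so at least $k/4$ colours are available. The chosen colour occurs on at most $4D/k$ of its neighbours on average under $\mu_0$. In a sample from $\mu_0$, uncolour $P_0$, the vertices in conflict with $\xi$, and the ends of the edges of $G^+-H$. With probability at least $1/2$, this uncolours at most $C\ell^4N/k$ vertices. By \eqref{eq:binom} and Lemma~\ref{lem:weights}(a),(c), the system in (R2) therefore has $Z_{\beta_0}\ge e^{4N}$. Its lists have size at least $k/4$, so Lemma~\ref{lem:start} applies.

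Suppose that fixing adds a set $U'$ to $P_1$. Each vertex of $U'$ has fewer than $k/100$ neighbours in $R\cup P_0$, and fewer than $k/100$ in the old $P_1$. So for each member $\sigma$ of the old family, we can colour $U'$ in a sparse ordering, compatibly with $\xi$ and with $\sigma$ on $R\setminus U'$. Take the colouring of $U'$ that serves the largest weight, and restrict the members that it serves. The weight of the family falls by a factor at most $e^{C_k|U'|}$.

Suppose that a test succeeds. In each member that was kept, fewer than $3k/100$ neighbours of $u$ have a colour in $J$, counting those coloured by $\xi$. So each such member extends to $u$, and the weight falls by a factor at most $e^\Lambda\eta^{-D}$.

As $\eta_1$ is small, every family in the round has weight at least $Z^*e^{-\eta n}\ge e^{2N}$, and its members leave at most $\eta n$ vertices of $V'$ uncoloured. The edges deleted in the round all meet $P_1$. So these members are partial colourings of the system in (R2), with the same weights, and Lemma~\ref{lem:start}(b) applies.

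Finally, suppose that $X=\emptyset$. By Lemma~\ref{lem:weights}(b), some member of the current family has penalty below $N/\ell^2$. Together with $\xi$, it is an $L$-colouring of $H\supseteq G$. Uncolouring the ends of the edges of $G^+-H$ in this member gives a partial colouring of $G^+$ of penalty at most $N/\ell$.
\end{proof}

\subsection{The algorithm succeeds}

We exclude (H2) by running the algorithm backwards. The argument is in the spirit of entropy compression~\cite{mt} and of the encoding in the spread lemma~\cite{alwz}.

\begin{lemma}\label{lem:H2}
A.a.s., there is no $L$ for which the algorithm halts by \textup{(H2)}.
\end{lemma}

\begin{proof}
Fix $G$. We count the matchings $M_1=M\setminus M_0$ that occur in some run ending by (H2). The \emph{record} of a run consists of $L$, $K$, the sets chosen in (R2), the colours assigned by $\xi$, and the outcome of each test, including whether an edge was deleted. There are at most $C_kn$ tests and colour assignments. Each set in (R2) has at most $e^{\eta_1n}$ possible values, since $\eta'$ is small. So there are at most $C_k^n$ records, where $C_k$ does not depend on $\delta_1$.

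Both ends of a deleted edge lie outside $P\cup R$ when it is deleted. So once a vertex has entered $P$, none of its edges is ever deleted. Given the record, the sets $P_0,P_1,R,X$ evolve according to such edges only. Hence the record and the final graph determine these sets and $\xi$ at all times, as well as the sequence of tested vertices.

We now restore the deleted edges, last first. Suppose that we know the graph just after the edge $ux$ was deleted in a test of $u$. The current family at that test does not depend on the edges at $u\in X$, so we know it and its weights. As $ux$ is the only edge of $M$ at $u$, the vertex $x$ is $\eta$-stuck in a subfamily obtained by prescribing the colours of some $G$-neighbours of $u$. There are at most $(k+1)^D$ such subfamilies, and by Lemma~\ref{lem:correct} the correct one has at most $\delta_1n$ stuck vertices. So $x$ has at most $(k+1)^D\delta_1n$ possible values.

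Let $m_i$ be the number of matchings with $i$ edges on $[n]$. For $i\le|M_1|=n/2-\zeta n$ we have $m_{i-1}/m_i=i/\binom{n-2i+2}2\le1/(\zeta^2n)$. (This is the purpose of removing $M_0$.) The final graph is $G$ together with a matching of $|M_1|-\zeta n$ edges. So the matchings that we are counting form a fraction at most
\[
C_k^n\big((k+1)^D\delta_1/\zeta^2\big)^{\zeta n}
\]
of all matchings of their size. This is below $e^{-n}$ if $\delta_1$ is small enough. Given $G$, the law of $M_1$ has bounded density with respect to the uniform law, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:H3}
A.a.s., there is no $L\in\mathcal L$ for which the algorithm halts by \textup{(H3)}.
\end{lemma}

\begin{proof}
This time fix $G^+$. A run is determined by $L$, $M_0$ and the set $M_2$ of deleted edges, since a question is answered positively exactly when the edge lies in $M_2$. There are at most $e^{4\ell N}$ such triples.

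Consider a run ending by (H3). After (R2) the set $X$ avoids $P\cup R$, so no vertex fails twice. Thus $\ell^3N$ distinct vertices each have at least $k/100-1$ edges known to lie outside $M$. By the Kahn--Lov\'asz theorem (see~\cite{af}), a graph with degrees $d_v$ has at most $\prod_v(d_v!)^{1/(2d_v)}$ perfect matchings. By Stirling's formula, the number of matchings $M$ consistent with the run is at most
\[
(D/e)^{n/2}e^{CN}\Big(1-\frac{k/100-1}D\Big)^{\ell^3N/2}\le(D/e)^{n/2}e^{-\ell^2N/500}.
\]
The pair $(G^+,M)$ is uniform among all $D$-regular graphs with a distinguished perfect matching. The expected number of perfect matchings in $\G_{n,D}$ has order $((D-1)^{D-1}/D^{D-2})^{n/2}\ge(D/e)^{n/2}$, by~\cite{bm}. So the probability in question is at most $C_ke^{4\ell N-\ell^2N/500}$, which tends to $0$.
\end{proof}

Since $G^+$ is a.a.s.\ typical, Lemmas~\ref{lem:correct}, \ref{lem:H2} and~\ref{lem:H3} prove Theorem~\ref{thm:repair}.

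\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:extension}}

\subsection{Extension and the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We may assume that $\theta\ge\vep$. Let $G$ be a random $d$-regular graph, let $D=d+1$ and $G^+=G\oplus M$, and take $g(\Gamma)=n-|V(\Gamma)|$. To each $\tau:S\to[k]$ with $|S|\le N$ we associate lists as follows. A vertex of $S$ gets $[k]$. Any other vertex gets the colours that $\tau$ does not use on its $G^+$-neighbours. Let $\mathcal L$ consist of those assignments in which all lists have size at least $k/3$.

If the theorem fails for $G$, choose a counterexample $\tau:S\to[k]$ depending only on $G$. Its lists belong to $\mathcal L$. By Chebyshev's inequality, a.a.s.\ at most $N/k$ edges of $M$ lie inside $S$. Apply Proposition~\ref{prop:approx} to $G^+$, with $\vep/2$ in place of $\vep$. In each resulting map $\sigma$, uncolour $X_\sigma$ and the ends of the edges of $M$ inside $S$. These partial colourings satisfy the hypothesis of Theorem~\ref{thm:repair}, so $G$ has a colouring from the lists. Replacing its values on $S$ by $\tau$ gives an extension of $\tau$. Hence a.a.s.\ there is no counterexample.
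\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $k-1<\kappa$, Lemma~\ref{lem:types}(ii) shows that a.a.s.\ there is no $(k-1)$-colouring. Theorem~\ref{thm:extension} with $S=\emptyset$ then gives $\chi(\G_{n,d})=k$.

Let $\tau$ be any $k$-colouring and let $|S|\le(\theta-\vep)N$. Repeatedly add heavy vertices to $S$, obtaining a set $S'$ of size at most $(1+C/k)|S|$. Colour $S'$ by $\tau$. Give one further vertex $v$ a colour that differs from $\tau(v)$ and from the colours of its neighbours in $S'$. No other vertex sees more than $k/100+1$ colours. By Theorem~\ref{thm:extension} with $\vep/2$, this precolouring extends. The extension agrees with $\tau$ on $S$ but not at $v$. Hence $S$ is not a Sudoku set.
\end{proof}

\subsection{The upper bound}

Put $\vep_1=10^{-6}\vep$, and choose $D>d$ with $\vep_1\le\vartheta_D\le2\vep_1$. Then $D-d=O(\ell)$. Let
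\[
G^+=G\oplus G'\oplus M,
\]
where $G$ is $d$-regular, $G'$ is $(D-d-1)$-regular and $M$ is a perfect matching. By contiguity, we may treat either $G\oplus G'$ or $G'\oplus M$ as a single random regular graph. We will take the solution of the puzzle to be almost proper on $G^+$. There are so few such maps that the first moment method controls all of them.

\begin{lemma}\label{lem:near}
A.a.s.\ the following holds. Let $\tau$ be a balanced map that is proper on $G^+-X$, where $|X|\le N/\ell$, and let $\sigma$ be a $k$-colouring of $G$. Then either $\dist(\tau,\sigma)\ge n-2\ell^3N$, or, after its colours are permuted, $\sigma$ differs from $\tau$ on at most $N/10$ vertices of each class of $\tau$ and on at most $\ell N/2$ vertices in all.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:first}(c) and~\ref{lem:gap}, we may assume that the overlap $a$ is aligned with $\delta=e^{-60}$, and that its column sums $p_j$ are at most $1+\Delta$. Apply Lemma~\ref{lem:types}(ii) to $G$ and to $G'\oplus M$. The expected number of triples $(\tau,\sigma,X)$ with overlap $a$ is at most $\exp(N(\vartheta_D\ell+F+C))$, where
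\[
F=\sum_i\big[\ent(a_i)-\lambda(1-\|a_i\|_2^2)\big]-\lambda\sum_j(p_j-1)^2
\]
and $a_i$ is row $i$ of $a$. So a.a.s.\ only overlaps with $F\ge-3\vep_1\ell$ occur.

Let $s\le\delta k$ rows have no entry of size at least $0.9$. Every other row $i$ has an entry $1-u_i\ge0.9$, and these entries lie in distinct columns. Let $B$ be the set of the remaining $s$ columns. If $s>0$, put $y=\frac1{20}\log(k/s)\ge3$; if $s=0$, put $y=0$. Apply Lemma~\ref{lem:row} with $\omega_j=e^y$ on $B$ and $\omega_j=1$ elsewhere. This gives
\[
F=\sum_i\Psi(a_i)-y\sum_{j\in B}p_j-\lambda\sum_j(p_j-1)^2\le C-\sum u_i+s\Big(1-y+\frac{y^2}{4\lambda}\Big)\le C-\sum u_i-\frac{sy}2 .
\]
If $s\ge1$, then $sy/2\ge\ell/40$, which is impossible. So $s=0$ and $\sum u_i\le\ell/2$.
\end{proof}

The next lemma says that recolouring a few vertices frees few others.

\begin{lemma}\label{lem:cover}
A.a.s.\ the following holds. Let $\tau$ be a balanced map with classes $V_j$ that is proper on $G^+-A$. Let $B$ be disjoint from $A$, with $|A\cup B|\le\ell N$ and $|(A\cup B)\cap V_j|\le N/8$ for all $j$. Suppose that for each $v\in B$ there is $j_v\ne\tau(v)$ such that $v$ has a $G^+$-neighbour in $V_{j_v}$, but no $G$-neighbour in $V_{j_v}\setminus(A\cup B)$. Then $|B|\le60(\vep_1N+|A|)$.
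\end{lemma}

\begin{proof}
Fix $\tau,A,B$ and the colours $j_v$, with $|B|\ge\vep_1N$. Call $j$ \emph{crowded} if $|(A\cup B)\cap V_j|>k^{-1/3}N$. At most $\ell k^{1/3}$ colours are crowded. Let $B'$ be the set of $v\in B$ for which $j_v$ is not crowded.

A \emph{witness} is an edge from some $v\in B'$ that either belongs to $G$ and ends in $V_{j_v}\cap(A\cup B)$, or belongs to $G'\oplus M$ and ends in $V_{j_v}$. The hypothesis requires at least $|B'|/2$ witnesses. Apply Lemma~\ref{lem:types}(ii) to the two graphs, with $\psi=0$ on the pairs excluded by the hypothesis, $\psi=k^{1/4}$ on possible witnesses, and $\psi=1$ otherwise. The resulting bound has three factors.
\begin{itemize}
\item The monochromatic pairs outside $A$ give $(1-1/k)^{Dn/2}e^{3\ell|A|}$.
\item The pairs between $v\in B$ and $V_{j_v}\setminus(A\cup B)$ give at most $2k^{-2}$ for each $v\in B'$, and at most $2k^{-7/4}$ for each other $v$.
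\item The possible witnesses give $\exp(O(k^{1/4}\ell k^{-1/3}|B|))\le2^{|B|}$.
\end{itemize}
By Markov's inequality, the probability of the hypothesis is at most this bound times $k^{-|B'|/8}$.

Now sum over the choices with given $|A|$ and $|B|$. The expected number of configurations is at most
\[
e^{3\vep_1\ell N+5\ell|A|}\Big(\frac{Ck}{\vep_1}\big(\ell k^{1/3}\cdot k^{-7/4}+k\cdot k^{-17/8}\big)\Big)^{|B|}\le e^{3\vep_1\ell N+5\ell|A|-\ell|B|/10}.
\]
This is exponentially small if $|B|>60(\vep_1N+|A|)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Call a coloured graph \emph{rigid} if its classes have size at most $N+1$ and, after any set of at most $N/\ell$ vertices is deleted, at most $100\vep_1N$ vertices are deficient. Let $g(\Gamma)$ be $n-|V(\Gamma)|$ plus the least size of a set $X$ such that $\Gamma-X=\Gamma'-X$ for some rigid $\Gamma'$. This is a penalty.

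Apply Proposition~\ref{prop:approx} to $G^+$, with $\vep_1$ and $S=\emptyset$. We claim that for each resulting map $\sigma$, the graph $G^+-X_\sigma$ coloured by $\sigma$ is rigid. Let $A$ consist of $X_\sigma$ and at most $N/\ell$ deleted vertices. Every vertex outside $A$ sees all other colours in $G^+$. So any set $B$ of $100\vep_1N$ vertices that are deficient in $G^+-A$ would contradict Lemma~\ref{lem:cover}. This proves the claim, and these partial colourings have penalty at most $Nk^{-\gamma}$.

Theorem~\ref{thm:repair}, with full lists, now gives a $k$-colouring $\tau^*$ of $G\oplus G'$ and a set $X$ with $|X|\le N/\ell$, such that $G^+-X$ coloured by $\tau^*$ is a rigid graph with $X$ deleted. Change $\tau^*$ on $X$ to obtain a balanced map $\tau$. Let $A$ consist of $X$ and the vertices that are deficient in $G^+-X$. Then $|A|\le101\vep_1N$.

Call a $k$-colouring $\sigma$ of $G$ \emph{far} if it satisfies the first alternative of Lemma~\ref{lem:near}, and \emph{near} otherwise. For near $\sigma$, permute the colours as in that lemma, and let $B_\sigma$ be the set of vertices outside $A$ at which $\sigma$ and $\tau$ differ. Lemma~\ref{lem:cover} applies with $j_v=\sigma(v)$, and gives $|B_\sigma|\le7000\vep_1N$. The condition on neighbours in Lemma~\ref{lem:cover} is preserved under unions, and the union of two sets of this size still satisfies the size conditions. Adding the sets $B_\sigma$ one at a time, we see that their union $B$ also has size at most $7000\vep_1N$.

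A far colouring agrees with $\tau^*$ on at most $3\ell^3N$ vertices. Draw $(\theta+\vep_1)N$ independent uniform vertices. By Lemma~\ref{lem:first}(d), the expected number of far colourings that agree with $\tau^*$ on all of them is at most
\[
e^{(\vartheta_d\ell+1)N}(3\ell^3/k)^{(\theta+\vep_1)N}<1 .
\]
Fix a set $S_1$ of at most $(\theta+\vep_1)N$ vertices on which no far colouring agrees with $\tau^*$.

Let $S$ consist of $S_1\cup A\cup B$ and one vertex from each class of $\tau$ outside $A\cup B$. Then $|S|\le(\theta+\vep)N$. A colouring that agrees with $\tau^*$ on $S$ is near. So outside $A\cup B$ it equals $\tau^*$ up to a permutation of the colours, and the $k$ extra vertices force this permutation to be the identity. The colouring is therefore $\tau^*$, and $S$ is a Sudoku set.
\end{proof}

\section{Conclusion}

We have shown that, for almost all large $d$, the Sudoku number of $\G_{n,d}$ is asymptotically the size of a colour class multiplied by the fraction of a colour that the graph does not need. Theorem~\ref{thm:main} leaves out the degrees for which $\theta$ is very small. We expect different behaviour when $\theta$ is of order $1/\log k$, since there may then be too few colourings to avoid deficient vertices.

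Our value of $d_0$ is very large, and small degrees remain open. For them, the folklore halving argument improves on the bounds discussed in~\cite{depw}. While at least two colourings remain, choose a vertex on which they do not all agree and give it its rarest colour. This shows that $s(G)\le\log_2Z$, where $Z$ is the number of optimal colourings. A.a.s.\ $\chi(\G_{n,4})=3$ and $\chi(\G_{n,6})=4$ by~\cite{sw4,sw}, so the first moment gives $s(\G_{n,4})\le0.416n$ and $s(\G_{n,6})\le0.755n$. We do not know a linear lower bound for $d=4$.

Finally, \textbf{Repair} is only a tool for the proof and takes exponential time. Nor does our argument show that the puzzles we construct can be solved by local deductions. It would be interesting to know how many more clues that requires.

\end{document}
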